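\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Le}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\vep}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Thin points of superprocesses]{Thin points and a discontinuous
multifractal spectrum for superprocesses with stable motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

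\begin{abstract}
We study the lower local dimensions, at a fixed time, of the superprocess on
$\R^d$ with $\alpha$-stable motion and $(1+\beta)$-stable branching, where
$0<\alpha<2$ and $0<\beta<1$. We prove that, for every $d$ and every
$h>\alpha/\beta$, the points of lower local dimension $h$ form a set of
Hausdorff dimension $(1-\beta)h$ if $h\le d/(1-\beta)$, and that there are no
such points otherwise. For $d\ge\alpha/\beta$, which is the case of singular
states, we determine the whole multifractal spectrum. It consists of two
increasing linear pieces separated by a downward jump of size $\alpha$.
In particular, the multifractal formalism fails.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The lower local dimension of a finite Borel measure $\nu$ on $\R^d$ at a point
$x$ is
\[
\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r},
\]
and the multifractal spectrum of $\nu$ assigns to each $h$ the Hausdorff
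dimension of the set where this quantity equals $h$. We are interested in the
spectrum of the state $X_t$ of the $(\alpha,d,\beta)$-superprocess, see
Definition~\ref{def:X}. This random measure is the scaling limit of a critical
branching population in $\R^d$ whose members move as $\alpha$-stable processes
and whose offspring law is attracted to a stable law of index $1+\beta$. The
study of its dimension goes back to Dawson and Hochberg \cite{DH}. By a theorem
of Fleischmann \cite{Fle}, $X_t$ is absolutely continuous if $d<\alpha/\beta$
and singular otherwise.

The first multifractal analysis of a superprocess is due to Perkins and Taylor
\cite{PT}. They considered super-Brownian motion, that is, $\alpha=2$ and
$\beta=1$. In high dimensions its lower local dimension is constant on the
support, and it is the upper local dimension that has a non-trivial spectrum.
For $\beta<1$, large branching events create points of exceptionally high mass.
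In the case where $X_t$ has a continuous density on the line, Fleischmann,
Mytnik and Wachtel \cite{FMW} found the optimal H\"older index of the density,
and Mytnik and Wachtel \cite{MW15} computed its spectrum of singularities on the
set where it is positive. The problem of finding the spectrum of the measure
$X_t$ itself was raised by Mytnik and Wachtel, see \cite{MW16}. For Brownian
motion, Balan\c{c}a and Mytnik \cite{BM} obtained the formula $(1+\beta)h-2$ for
$\frac2{1+\beta}\le h<\frac2\beta$ in high dimensions.

When $\alpha<2$, the particles jump, and the support of $X_t$ is the whole space
unless $X_t=0$ (see \cite{EP,LZ}). Thus one has to describe the mass also near
points which are far from the bulk of the population. We call a point
\emph{thin} if its lower local dimension exceeds $\alpha/\beta$. The closest
earlier work in this direction is that of Hughes \cite{Hug}. He proved that, for
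$d<\alpha/\beta$, the density of a non-zero $X_t$ vanishes at a given point with
positive probability exactly when $\beta>\frac\alpha{d+\alpha}$. This threshold
comes from the work of Chen, V\'eron and Wang \cite{CVW} on singular solutions
of the associated parabolic equation. We are not aware of earlier results on the
spectrum of thin points for $\alpha<2$.

Our main result (Theorem~\ref{thm:thin}) gives this spectrum in all dimensions:
it equals $(1-\beta)h$ for $\frac\alpha\beta<h\le\frac d{1-\beta}$. The formula
may be explained as follows. Particles making a macroscopic jump shortly before
time $t$ found small isolated colonies. About $m^{-(1-\beta)}$ of these have
mass $m$, and a point at distance $m^{1/h}$ from such a colony sees the exponent
$h$. The difficulty is that the points with exponent at most $h$ form, in
general, a set of much larger dimension. Therefore, neither a plain count of
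heavy balls nor an ubiquity argument of the kind used by Jaffard \cite{Jaf} for
L\'evy processes identifies the level set. In both bounds one has to stay away
from the bulk at all scales. We achieve this by means of a monotonicity formula
for the log-Laplace equation. Adding the exponents $h\le\alpha/\beta$, we obtain
the complete spectrum whenever $X_t$ is singular (Theorem~\ref{thm:full}).

Section~\ref{notation} contains the definitions and the statements, and
Section~\ref{lemmas} collects auxiliary lemmas. The estimate on which the
analysis of thin points rests (Theorem~\ref{thm:tool}) is established in
Section~\ref{sec:tool}. Theorems~\ref{thm:thin} and \ref{thm:full} are proved in
Sections~\ref{sec:thin} and \ref{sec:full}, respectively.

\section{Notation and Results}\label{notation}

Throughout, $d\ge1$, $0<\alpha<2$ and $0<\beta<1$. Balls $B(x,r)$ are open,
$\Le$ is the Lebesgue measure, $\chi_A$ is the indicator function of $A$ and
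$\D_n$ is the family of half-open dyadic cubes of side $2^{-n}$. We write
$\nu(\phi):=\int\phi\,d\nu$ and regard measures as outer measures when
convenient. The notation $a\lesssim b$ means that $a\le Cb$, where $C$ depends
only on parameters that have been fixed, and $a\approx b$ means that
$a\lesssim b\lesssim a$.

Let $(\xi_s)_{s\ge0}$ be the isotropic $\alpha$-stable process started at $0$.
Its semigroup is denoted by $(S_s)$, and its generator is
\[
\Delta_\alpha f(y)=c_{d,\alpha}\int
  \frac{f(y+z)+f(y-z)-2f(y)}{|z|^{d+\alpha}}\,dz.
\]
By \cite{BG}, the density of $\xi_s$ satisfies
\begin{equation}\label{eq:kernel}
p_s(z)\approx\min\{s^{-d/\alpha},\,s|z|^{-d-\alpha}\}.
\end{equation}
For a bounded Borel function $\phi\ge0$, let $u_s=V_s\phi$ be the unique
non-negative solution of
\begin{equation}\label{eq:mild}
u_s=S_s\phi-\int_0^sS_{s-v}(u_v^{1+\beta})\,dv.
\end{equation}

\begin{definition}\label{def:X}
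The \emph{$(\alpha,d,\beta)$-superprocess} is the Markov process $(X_t)_{t\ge0}$
with values in the finite measures on $\R^d$ such that
\begin{equation}\label{eq:laplace}
\Eb\bigl(e^{-X_t(\phi)}\mid X_{t-s}\bigr)=e^{-X_{t-s}(V_s\phi)}
\end{equation}
for all $0\le s\le t$ and all bounded Borel functions $\phi\ge0$.
\end{definition}

We refer to \cite{Daw} for the construction and for the following facts. The
process has a c\`adl\`ag version which is almost surely weakly continuous at any
given time, and $\Eb(X_t(\phi)\mid X_{t-s})=X_{t-s}(S_s\phi)$.

From now on, we fix $t>0$ and a non-zero finite initial measure $X_0=\mu$. Let
$H(x)\in[0,\infty]$ be the lower local dimension of $X_t$ at $x$, and set
\[
E(h):=\{x\in\R^d\mid H(x)=h\}.
\]
Three exponents will play a special role:
\[
h_0:=\frac\alpha{1+\beta},\qquad h_1:=\frac\alpha\beta
\qquad\text{and}\qquad h_2:=\frac d{1-\beta}.
\]
Observe that
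\begin{equation}\label{eq:regime}
h_1<h_2\iff\beta(d+\alpha)>\alpha\iff h_1<d+\alpha<h_2.
\end{equation}
Our main theorem describes the thin points in every dimension.

\begin{theorem}\label{thm:thin}
Almost surely on $\{X_t\ne0\}$, we have $E(h)=\emptyset$ for all
$h_2<h\le\infty$ and
\[
\dimh E(h)=(1-\beta)h\quad\text{for all }h_1<h\le h_2.
\]
Moreover, if $d>\alpha/\beta$, then $\Le(\R^d\setminus E(h_2))=0$.
\end{theorem}

In the singular case we have $h_1<h_2$, and we find all the level sets.

\begin{theorem}\label{thm:full}
Let $d\ge\alpha/\beta$. Almost surely on $\{X_t\ne0\}$, the set $E(h)$ is
non-empty exactly for $h\in[h_0,h_2]$, and
\[
\dimh E(h)=
\begin{cases}
(1+\beta)h-\alpha&\text{for all }h_0\le h\le h_1,\\
(1-\beta)h&\text{for all }h_1<h\le h_2.
\end{cases}
\]
\end{theorem}

The value of the spectrum at $h_1$ is $h_1$, whereas its limit from the right is
$h_1-\alpha$. Since a concave function is continuous in the interior of its
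domain, this has the following consequence.

\begin{corollary}
Let $d\ge\alpha/\beta$. Almost surely on $\{X_t\ne0\}$, the multifractal
spectrum of $X_t$ is not the Legendre transform of any function.
\end{corollary}

\begin{remark}
a) The first line of the formula in Theorem~\ref{thm:full} is the expected
counterpart of the formula of \cite{BM}. The second line is caused by the jumps
of the motion, although its slope does not depend on $\alpha$.

b) By \eqref{eq:regime}, thin points exist exactly when
$\beta>\frac\alpha{d+\alpha}$, in agreement with the dichotomy in \cite{Hug}.

c) For $d<\alpha/\beta$, we do not determine the spectrum at exponents
$h\le h_1$.
\end{remark}

We measure thinness by potentials. For $\eta>0$ and $m\ge0$, let
\[
U_m^\eta(x):=\int\frac{dX_t(y)}{m+\min\{|x-y|,1\}^\eta}
\quad\text{and}\quad
\Phi(x):=\int\frac{dX_t(y)}{|x-y|^{d+\alpha}}.
\]
If $H(x)>\eta$, then $U_0^\eta(x)<\infty$. For any fixed $K$,
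\begin{equation}\label{eq:move}
U_m^\eta(x)\lesssim U_0^\eta(y)\quad\text{whenever }|x-y|\le Km^{1/\eta}.
\end{equation}
Further, $X_t(B(x,r))\le\Phi(x)r^{d+\alpha}$ for all $r>0$. Both bounds in
Theorem~\ref{thm:thin} are derived from the next estimate.

\begin{theorem}\label{thm:tool}
Let $\eta>h_1$ and $M>0$. There is a constant $C$ such that
\begin{multline*}
\Pb\bigl(U_m^\eta(x)\le M\text{ and }X_t(\psi)>1\bigr)\\
\le C\int V_s\psi(y)\bigl(m^\beta+s+\min\{|x-y|,1\}^{\beta\eta}\bigr)\,dy
\end{multline*}
for all $x\in\R^d$, $0<m\le1$, $0\le s\le t/2$ and all bounded integrable Borel
functions $\psi\ge0$.
\end{theorem}

\section{Preliminary lemmas}\label{lemmas}

We call a function $f\colon[0,T]\times\R^d\to[0,\infty[$ \emph{regular} if $f$
and $\partial_sf$ are bounded and continuous and there is $\gamma>\alpha$ such
that
\[
|f_s(y+z)+f_s(y-z)-2f_s(y)|\lesssim|z|^\gamma
\]
uniformly in $s$, $y$ and $z$. Then $\Delta_\alpha f$ is bounded and continuous,
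and a mollification in the space variable yields
\begin{equation}\label{eq:duhamel}
f_s=S_sf_0+\int_0^sS_{s-v}(\partial_vf_v-\Delta_\alpha f_v)\,dv.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\phi\ge0$ be a bounded Borel function.
\begin{enumerate}
\item[(a)] If $f$ is regular, $f_0\le\phi$ and
$\partial_sf\le\Delta_\alpha f-f^{1+\beta}$, then $f_s\le V_s\phi$. The same is
true with all three inequalities reversed.
\item[(b)] We have $e^{-s\|\phi\|_\infty^\beta}S_s\phi\le V_s\phi\le S_s\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that bounded functions $w$, $b$ and $c$ satisfy
\[
w_s=S_sw_0+\int_0^sS_{s-v}(b_v-c_vw_v)\,dv.
\]
By the Feynman--Kac formula, $w\ge0$ provided $w_0\ge0$ and $b\ge0$. Write
$u=V\phi$. For (a), use \eqref{eq:mild} and \eqref{eq:duhamel} with
$w=\pm(u-f)$ and $c=(u^{1+\beta}-f^{1+\beta})/(u-f)$, where $c=0$ if $u=f$. For
the first inequality in (b), take $c=\|\phi\|_\infty^\beta$,
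$w_s=u_s-e^{-cs}S_s\phi$ and $b=cu-u^{1+\beta}$. The second one is immediate
from \eqref{eq:mild}.
\end{proof}

\begin{lemma}\label{lem:cluster}
For $s>0$ and $y\in\R^d$, there is a measure $N_s(y,\cdot)$ of total mass
$(\beta s)^{-1/\beta}$ on the non-zero finite measures such that
\[
V_s\phi(y)=\int(1-e^{-\zeta(\phi)})\,N_s(y,d\zeta)
\quad\text{and}\quad
S_s\phi(y)=\int\zeta(\phi)\,N_s(y,d\zeta).
\]
Given $X_v$, the measure $X_{v+s}$ is distributed as $\sum_i\zeta_i$, where
$(y_i,\zeta_i)$ is a Poisson point process with intensity
$X_v(dy)N_s(y,d\zeta)$.
\end{lemma}

\begin{proof}
This is the cluster representation, see \cite{ER} and \cite{Daw}.
\end{proof}

We call $\zeta_i$ a \emph{cluster} and $y_i$ its \emph{root}. The lemma shows
that $V_s$ is monotone and subadditive. Next we bound the solution whose initial
value is a multiple of $|y|^{-d-\alpha}$. Barriers with this rate of decay appear
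also in \cite{CVW}.

\begin{lemma}\label{lem:barrier}
Suppose that $\kappa:=\beta(d+\alpha)>\alpha$. For $\tau,s>0$, set
\[
\psi_s(y):=(\beta s+\tau^\beta|y|^\kappa)^{-1/\beta}
\quad\text{and}\quad
\ell_s:=(\beta s\tau^{-\beta})^{1/\kappa}.
\]
Then $\psi_s(y)\uparrow\tau^{-1}|y|^{-d-\alpha}$ as $s\downarrow0$,
$\|\psi_s\|_1\approx s^{-1/\beta}\ell_s^d$ and
\[
V_s\psi_\delta\le\exp(Cs\ell_s^{-\alpha})\,\psi_s\quad\text{for }0<\delta\le s.
\]
The constants depend only on $\alpha$, $\beta$ and $d$.
\end{lemma}

\begin{proof}
We have $\psi_s(y)=(\beta s)^{-1/\beta}\Theta(y/\ell_s)$, where
$\Theta(y):=(1+|y|^\kappa)^{-1/\beta}\approx(1+|y|)^{-d-\alpha}$. This gives the
first two claims.

The second differences of $\Theta$ are $O(|z|^{\min\{\kappa,2\}})$, so
$\Delta_\alpha\Theta$ is bounded. Let $|y|>2$. In the integral defining
$\Delta_\alpha\Theta(y)$, the region $|z|\le|y|/2$ contributes
$O(|y|^{-d-2\alpha})$ by Taylor's formula, and its complement contributes at
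most a constant times $|y|^{-d-\alpha}\|\Theta\|_1$. Hence
$\Delta_\alpha\Theta\le C_0\Theta$ on $\R^d$ and, by scaling,
$\Delta_\alpha\psi_s\le C_0\ell_s^{-\alpha}\psi_s$. As $\kappa>\alpha$,
\[
\Lambda(s):=C_0\int_0^s\ell_v^{-\alpha}\,dv
=\frac{C_0}{1-\alpha/\kappa}\,s\ell_s^{-\alpha}.
\]
Since $\partial_s\psi_s=-\psi_s^{1+\beta}$, the function
$f_s:=e^{\Lambda(s+\delta)}\psi_{s+\delta}$ satisfies
$\partial_sf\ge\Delta_\alpha f-f^{1+\beta}$. It is regular and
$f_0\ge\psi_\delta$. By Lemma~\ref{lem:compare},
$V_s\psi_\delta\le f_s\le e^{2\Lambda(s)}\psi_s$ for $\delta\le s$.
\end{proof}

Our lower bounds for dimensions use the $q$-energy
$I_q(\nu):=\iint|x-y|^{-q}\,d\nu(x)\,d\nu(y)$. A measure with finite $q$-energy
vanishes on sets of Hausdorff dimension less than $q$ (see
\cite[Chapter 8]{Mat}). We say that $\nu$ is \emph{$q$-Frostman} if
$\nu(B(x,\ell))\lesssim\ell^q$ for all $x\in\R^d$ and $0<\ell\le1$. The
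following deterministic lemma is a variant of the energy lemmas for limsup sets
in \cite{PR} and \cite[Lemma 1.4]{EJJ}. The latter was applied to singular
measures in \cite{JJMS}. In our version, the family $\M$ allows us to carry an
additional constraint through the construction.

\begin{lemma}\label{lem:limsup}
Let $\sigma\ge0$, let $(O_\vep)_{\vep>0}$ be open subsets of $\R^d$ which
decrease as $\vep\downarrow0$, and let $\M$ be a non-empty convex family of
compactly supported Borel probability measures. Suppose that, for every
$\nu\in\M$ and $\vep>0$, there are $C>0$, $q\ge\sigma-\vep$, positive numbers
$R_n\to0$ and sets $Y_n$ with the following properties. The measure $\nu$ is
$q$-Frostman, $\nu(Y_n)\to1$ and, for every $y\in Y_n$, there is $\lambda\in\M$
such that
\begin{equation}\label{eq:local}
\lambda\bigl(O_\vep\cap B(y,CR_n)\bigr)=1
\quad\text{and}\quad
R_n^q\,\lambda(B(x,\ell))\le C\ell^{\sigma-\vep}
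\end{equation}
for all $x\in\R^d$ and $0<\ell\le R_n$. Then the weak closure of $\M$ contains a
probability measure which is concentrated on $\bigcap_{\vep>0}O_\vep$ and
vanishes on all sets of Hausdorff dimension less than $\sigma$.
\end{lemma}

\begin{proof}
Fix $\nu\in\M$ and $\vep>0$, and partition $\R^d$ into cubes of diameter $R_n$.
For every cube $P$ which meets $Y_n$, choose a point of $P\cap Y_n$, and let
$\lambda_P$ be the corresponding measure. Let $\nu^{(n)}$ be the normalisation of
the finite sum $\sum_P\nu(P)\lambda_P$. Then $\nu^{(n)}\in\M$,
$\nu^{(n)}(O_\vep)=1$ and $\nu^{(n)}\to\nu$ weakly. For large $n$,
\[
\nu^{(n)}(B(x,\ell))\le2\nu\bigl(B(x,\ell+(C+1)R_n)\bigr)
\sup_P\lambda_P(B(x,\ell))\lesssim\ell^{\sigma-\vep},
\]
where the constant does not depend on $n$. Here we use the Frostman property of
$\nu$ for $R_n\le\ell\le1$, and also \eqref{eq:local} for $\ell\le R_n$. Thus,
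for $0<p<\sigma-\vep$, the kernel $|x-y|^{-p}$ is uniformly integrable with
respect to the measures $\nu^{(n)}\times\nu^{(n)}$. Consequently,
$I_p(\nu^{(n)})\to I_p(\nu)<\infty$.

Choose positive numbers $p_k\uparrow\sigma$ and $\vep_k\downarrow0$ with
$p_k<\sigma-\vep_k$. (If $\sigma=0$, omit the numbers $p_k$ and the energies.)
Let $\pi$ be the L\'evy--Prokhorov metric. Start from any $\nu_0\in\M$ and
$\delta_0=1$. Given $\nu_{k-1}$ and $\delta_{k-1}$, the first part of the proof
provides $\nu_k\in\M$ such that $\nu_k(O_{\vep_k})=1$,
\[
\pi(\nu_k,\nu_{k-1})<\tfrac12\delta_{k-1}
\quad\text{and}\quad
I_{p_j}(\nu_k)\le I_{p_j}(\nu_{k-1})+2^{-k}\text{ for all }j\le k.
\]
As $O_{\vep_k}$ is open, there is $0<\delta_k<\delta_{k-1}/2$ such that
$\pi(\nu',\nu_k)\le\delta_k$ implies $\nu'(O_{\vep_k})>1-1/k$. The sequence
$(\nu_k)$ converges to a probability measure $\nu_*$ with
$\pi(\nu_*,\nu_k)\le\delta_k$ for all $k$. Hence
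$\nu_*(\bigcap_\vep O_\vep)=1$. Finally, $I_{p_j}(\nu_*)<\infty$ for all $j$ by
the lower semicontinuity of energies.
\end{proof}

Given $h$, we will apply Lemma~\ref{lem:limsup} to the open sets
\begin{equation}\label{eq:O}
O_\vep:=\{x\in\R^d\mid X_t(B(x,r))>r^{h+\vep}
\text{ for some }0<r<\min\{\vep,1\}\}.
\end{equation}
Their intersection is contained in $\{H\le h\}$.

\section{Proof of Theorem \ref{thm:tool}}\label{sec:tool}

The proof is based on the following monotonicity formula. The same function
serves in it both as a barrier for the non-linear equation and as a test
function for the linearised one.

\begin{lemma}\label{lem:monotone}
Let $\rho$ be a bounded $C^2$ function with bounded first and second derivatives
such that $\inf\rho>0$ and $\Delta_\alpha\rho\le\frac12$. Let $\psi\ge0$ be
bounded and integrable, and set
\[
\phi:=\rho^{-1/\beta},\qquad g_s:=\rho+(\beta+\tfrac12)s
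\qquad\text{and}\qquad w_s:=V_s(\phi+\psi)-V_s\phi.
\]
Then $0\le w_s\le V_s\psi$, and $s\mapsto\int w_sg_s\,d\Le$ is non-increasing.
\end{lemma}

\begin{proof}
The bounds for $w_s$ hold because $V_s$ is monotone and subadditive.

Let $f:=g^{-1/\beta}$. For a convex differentiable function $F$, the definition
of $\Delta_\alpha$ gives $\Delta_\alpha F(g)\ge F'(g)\Delta_\alpha g$ (the
inequality of C\'ordoba and C\'ordoba \cite{CC}). Therefore,
$\Delta_\alpha f\ge-\frac1{2\beta}f^{1+\beta}$ and
\[
\partial_sf=-f^{1+\beta}-\tfrac1{2\beta}f^{1+\beta}
\le\Delta_\alpha f-f^{1+\beta}.
\]
By Lemma~\ref{lem:compare}, the function $u:=V\phi$ satisfies $u^\beta\ge1/g$.
It follows that
\begin{equation}\label{eq:absorb}
b:=(u+w)^{1+\beta}-u^{1+\beta}\ge(1+\beta)u^\beta w\ge(1+\beta)\frac wg.
\end{equation}
By \eqref{eq:mild}, we have
\begin{equation}\label{eq:w}
w_s=S_s\psi-\int_0^sS_{s-v}b_v\,dv.
\end{equation}
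The functions $w_s$ and $b_s$ are bounded in $L^1$, since
$b_s\lesssim w_s\le S_s\psi$. Integrate \eqref{eq:w} against $\rho$ and against
$1$, using the symmetry of $S_s$ and the identity
$S_s\rho=\rho+\int_0^sS_v\Delta_\alpha\rho\,dv$. This shows that
$\int w_sg_s\,d\Le$ is absolutely continuous in $s$ with derivative
\[
\int w_s\bigl(\beta+\tfrac12+\Delta_\alpha\rho\bigr)\,d\Le-\int b_sg_s\,d\Le.
\]
The first integral is at most $(1+\beta)\int w_s\,d\Le$. By \eqref{eq:absorb},
the second one is at least this quantity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
The function $\Gamma(z):=1-\exp(-|z|^{\beta\eta})$ on $\R^{d+1}$ is bounded, and
its second differences with increment $z$ are $O(|z|^{\min\{\beta\eta,2\}})$.
Since $\min\{\beta\eta,2\}>\alpha$, there is $c>0$, independent of $x$ and $m$,
such that
\[
\rho(y):=c\,\Gamma\bigl((y-x,m^{1/\eta})\bigr)
\]
satisfies $\Delta_\alpha\rho\le\frac12$ on $\R^d$. As $m>0$, all the assumptions
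of Lemma~\ref{lem:monotone} are valid. Moreover,
\[
\rho(y)\approx m^\beta+\min\{|x-y|,1\}^{\beta\eta},
\]
whence $X_t(\phi)\lesssim U_m^\eta(x)$. Thus the probability in the statement is
at most a constant times
\[
\Eb\bigl(e^{-X_t(\phi)}(1-e^{-X_t(\psi)})\bigr)
=e^{-\mu(V_t\phi)}-e^{-\mu(V_t(\phi+\psi))}\le\mu(w_t).
\]
By \eqref{eq:w}, $w_t\le S_{t/2}w_{t/2}$. Using \eqref{eq:kernel}, the bound
$g_{t/2}\ge t/4$ and Lemma~\ref{lem:monotone}, we obtain
\[
\mu(w_t)\lesssim\int w_{t/2}\,g_{t/2}\,d\Le\le\int w_sg_s\,d\Le
\le\int(V_s\psi)\,g_s\,d\Le,
\]
which is the claim.
\end{proof}

Combining this with Lemma~\ref{lem:barrier} gives a weak type estimate for
$\Phi$.

\begin{corollary}\label{cor:flux}
Suppose that $h_1<h_2$, and fix $\eta>h_1$ and $M>0$. For all $x\in\R^d$, all
sufficiently small $m>0$ and all
$0<\tau\le\tau_m:=m^{1-\beta(d+\alpha)/\alpha}$, we have
\[
\Pb\bigl(U_m^\eta(x)\le M\text{ and }\Phi(x)>\tau\bigr)\lesssim\tau^{-1}.
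\]
\end{corollary}

\begin{proof}
We use the notation of Lemma~\ref{lem:barrier} with $s:=m^\beta\le t/2$. Then
$\ell_s^{d+\alpha}\approx m/\tau$, and $\tau\le\tau_m$ implies
$s\lesssim\ell_s^\alpha$. So $V_s\psi_\delta\lesssim\psi_s$ for $0<\delta\le s$.
As $\delta\downarrow0$, the events $\{X_t(\psi_\delta(\cdot-x))>1\}$ increase to
$\{\Phi(x)>\tau\}$. By Theorem~\ref{thm:tool}, the probability in question is at
most a constant times
\[
s\|\psi_s\|_1+\frac1\tau\int\frac{\min\{|y|,1\}^{\beta\eta}}{|y|^{d+\alpha}}\,dy
\lesssim\frac{s\ell_s^d}m+\frac1\tau\lesssim\frac1\tau.
\]
The integral converges since $\beta\eta>\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:thin}}\label{sec:thin}

We begin by showing that no ball can be too light.

\begin{lemma}\label{lem:floor}
Almost surely on $\{X_t\ne0\}$, we have for all $x\in\R^d$ that
\[
\limsup_{r\to0}\frac{\log X_t(B(x,r))}{\log r}\le h_2.
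\]
\end{lemma}

\begin{proof}
Fix $\eta>h_2$ and $L\in\N$. Write $r:=2^{-n}$ and $s:=r^{\beta\eta}$, where $n$
is large. Let $Q\in\D_n$ be contained in $B(0,L)$. By \eqref{eq:kernel},
$p_s\gtrsim s$ on $B(0,2L)$, and Lemma~\ref{lem:compare}(b) gives
\[
V_s(r^{-\eta}\chi_Q)\ge e^{-1}r^{-\eta}S_s\chi_Q\gtrsim r^{d-(1-\beta)\eta}
\quad\text{on }B(0,L).
\]
By \eqref{eq:laplace} and Markov's inequality, there is $c>0$ such that
\[
\Pb\bigl(X_t(Q)\le r^\eta\text{ and }X_{t-s}(B(0,L))\ge1/L\bigr)
\le e\cdot\exp(-cr^{d-(1-\beta)\eta}).
\]
Since $d<(1-\beta)\eta$, these probabilities are summable over all such $Q$ and
$n$. By the weak continuity at time $t$, almost surely on $\{X_t\ne0\}$ and for
every large $L$, the inequality $X_{t-s}(B(0,L))\ge1/L$ holds for all small $s$.
By the Borel--Cantelli lemma, $X_t(Q)>r^\eta$ for all large $n$ and all
$Q\in\D_n$ contained in $B(0,L)$. Every ball contains a dyadic cube of
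comparable size, so it remains to let $\eta\downarrow h_2$ along a sequence.
\end{proof}

\begin{lemma}\label{lem:upper}
Almost surely, $\dimh\{x\in\R^d\mid h_1<H(x)\le h\}\le(1-\beta)h$ for all
$h>h_1$.
\end{lemma}

\begin{proof}
Fix rational numbers $h_1<\eta<\eta'$ and $L\in\N$. Consider the set
\[
F:=\{x\in B(0,L)\mid U_0^\eta(x)\le L\text{ and }H(x)<\eta'\}.
\]
Let $x\in F$. For infinitely many $r=2^{-n}$, we have $X_t(B(x,r))>r^{\eta'}$.
For these, by \eqref{eq:move}, the centre $z$ of the cube in $\D_n$ containing
$x$ satisfies
\begin{equation}\label{eq:marked}
U^\eta_{r^\eta}(z)\le M\quad\text{and}\quad X_t(B(z,2\sqrt d\,r))>r^{\eta'},
\end{equation}
where $M$ depends only on $L$, $\eta$ and $d$. Apply Theorem~\ref{thm:tool} with
$s=0$, $m=r^\eta$ and $\psi=r^{-\eta'}\chi_{B(z,2\sqrt d\,r)}$. It shows that
\eqref{eq:marked} has probability $O(r^{d-\eta'+\beta\eta})$ for any given $z$.
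The expected number of cubes in $\D_n$ which meet $B(0,L)$ and satisfy
\eqref{eq:marked} is therefore $O(r^{-(\eta'-\beta\eta)})$. Hence
$\dimh F\le\eta'-\beta\eta$ almost surely.

Taking the union over $L$, we get
$\dimh\{\eta<H<\eta'\}\le\eta'-\beta\eta$ for all rational $h_1<\eta<\eta'$.
The claim follows by covering $]h_1,h]$ with countably many arbitrarily short
intervals $]\eta,\eta'[$.
\end{proof}

Suppose that $h_1<h_2$. We call $y\in\R^d$ \emph{typical} if $H(y)=h_2$ and the
following holds for every rational $\eta\in\mathopen]h_1,h_2\mathclose[$: for
all large $n$, with $R:=2^{-n}$ and $m:=R^\eta$,
\begin{equation}\label{eq:typical}
\Le\bigl(B(y,2R)\cap\{\Phi>\tau\}\bigr)\le\frac{n^4R^d}\tau
\quad\text{for all }1\le\tau\le\tau_m.
\end{equation}

\begin{lemma}\label{lem:typical}
Suppose that $h_1<h_2$. Almost surely on $\{X_t\ne0\}$, the set $\{H>h_1\}$ has
positive Lebesgue measure, and $\Le$-almost all of its points are typical. If
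$d>\alpha/\beta$, this set has full Lebesgue measure.
\end{lemma}

\begin{proof}
If $\Phi(x)<\infty$, then $H(x)\ge d+\alpha>h_1$. By \eqref{eq:laplace} and
Lemma~\ref{lem:barrier} with $\tau=1$ and $s=t$,
\[
\Pb(\Phi(x)<\infty)\ge\Eb(e^{-\Phi(x)})
\ge\exp\Bigl(-C\int\frac{d\mu(y)}{(1+|x-y|)^{d+\alpha}}\Bigr),
\]
which tends to $1$ as $|x|\to\infty$. Integrating over a distant unit ball, we
see that $\Le(\{\Phi<\infty\})>0$ almost surely.

If $d>\alpha/\beta$, use Lemma~\ref{lem:barrier} with large $\tau$, and choose
$s$ so that $\ell_s^\alpha=s$. Then $s\to0$ as $\tau\to\infty$, and
\[
V_t\psi_\delta\le S_{t-s}V_s\psi_\delta\lesssim\|\psi_s\|_1
\approx s^{d/\alpha-1/\beta}.
\]
Thus $\Pb(\Phi(x)=\infty)\le1-\Eb(e^{-\Phi(x)/\tau})\to0$ for every $x$. The
last claim follows from Fubini's theorem.

By Lemmas~\ref{lem:floor} and \ref{lem:upper}, $H=h_2$ at $\Le$-almost every
point of $\{H>h_1\}$. It remains to verify \eqref{eq:typical}. Fix $y$, $\eta$
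and $L\in\N$. By \eqref{eq:move} and Corollary~\ref{cor:flux},
\[
\Eb\Bigl(\chi_{\{U_0^\eta(y)\le L\}}\,
\Le\bigl(B(y,2R)\cap\{\Phi>\tau\}\bigr)\Bigr)\lesssim\frac{R^d}\tau
\]
for large $n$ and $\tau\le\tau_m$. Apply Markov's inequality at the level
$n^3R^d/\tau$ to each of the $O(n)$ powers of two in $[1,\tau_m]$. By the
Borel--Cantelli lemma and the monotonicity in $\tau$, \eqref{eq:typical} holds
for all large $n$ almost surely on $\{U_0^\eta(y)<\infty\}$. This event contains
$\{H(y)=h_2\}$, and Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
By Lemma~\ref{lem:floor}, $E(h)=\emptyset$ for $h>h_2$, so we may assume that
$h_1<h_2$. Lemma~\ref{lem:upper} gives the upper bound, and
Lemma~\ref{lem:typical} settles the claims concerning $h=h_2$. Fix a realisation
for which the conclusions of these three lemmas hold. The rest of the argument
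is deterministic.

Let $h_1<h<h_2$ and $\sigma:=(1-\beta)h<d$. Since
$(d+\alpha)/h_1-\beta=d/h_1>d/h$, we can choose $\gamma$ such that
\begin{equation}\label{eq:gamma}
h_1<\gamma<\min\{h,d+\alpha\}
\quad\text{and}\quad
\frac{d+\alpha}\gamma-\beta>\frac dh.
\end{equation}
The function
\[
W(x):=\sup_{\ell>0}\ell^{-\gamma}X_t(B(x,\ell))
\]
is lower semicontinuous, and it is finite at typical points. Choose $M>1$ with
$\Le(\{W<M\})>0$. Let $\M$ be the family of compactly supported probability
measures which have a bounded Lebesgue density and are concentrated on
$\{W<M\}$. We verify the assumptions of Lemma~\ref{lem:limsup} for the sets
\eqref{eq:O}, with $q=d$ and $R_n=2^{-n}$.

Let $\nu\in\M$ and $\vep>0$. Choose a rational
$\eta\in\mathopen]h,h_2\mathclose[$ such that $\delta:=h_2-\eta$ satisfies
$3\delta(d+\alpha)/\alpha<\vep$. Write
\[
R:=2^{-n},\qquad m:=R^\eta\qquad\text{and}\qquad r:=m^{1/h},
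\]
and note that $m^{\beta/\alpha}\le m^{1/\gamma}\le r\le R$. As $H\ge\gamma>h_1$
on $\{W<M\}$, $\nu$-almost every $y$ is typical and satisfies $W(y)<M$. It is
enough to construct, for each such $y$ and all large $n$, a measure
$\lambda\in\M$ satisfying \eqref{eq:local} with $C$ depending only on $d$.
Below, $n$ is large depending on $y$. Since $H(y)=h_2>\max\{\eta,d+\alpha\}$,
and by Lemma~\ref{lem:floor}, we may assume that $\Phi(y)\le\tau_m$,
\begin{equation}\label{eq:aty}
X_t(B(y,R))\ge R^{h_2+\delta}
\quad\text{and}\quad
X_t(B(y,3\ell))\le\ell^\eta\text{ for }0<\ell\le\sqrt R.
\end{equation}

\emph{Step 1: finding a colony near $y$.} For $z\in B(y,R)$, call $a>0$ a heavy
radius at $z$ if
\[
X_t(B(z,a))>\tau_m(2a)^{d+\alpha}.
\]
No radius $a\ge R$ is heavy, because then
$X_t(B(z,a))\le X_t(B(y,2a))\le\Phi(y)(2a)^{d+\alpha}$. If $a<R$, then
$X_t(B(z,a))\le m$ by \eqref{eq:aty}. Hence every heavy radius satisfies
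\[
2a<(m/\tau_m)^{1/(d+\alpha)}=m^{\beta/\alpha}\le r.
\]
The lower local dimension of a finite measure is at most $d$ almost everywhere,
so $X_t$-almost every $z\in B(y,R)$ has a heavy radius. For these $z$, choose a
heavy radius $a_z$ such that $5a_z$ is not heavy. Then
$B(z,a_z)\subset B(y,2R)\cap\{\Phi>\tau_m\}$. By the $5r$-covering theorem, there
are disjoint balls $B(z_i,a_i)$ among these such that the balls $B(z_i,5a_i)$
cover $X_t$-almost all of $B(y,R)$. From \eqref{eq:aty} and \eqref{eq:typical},
we get
\[
R^{h_2+\delta}\le\tau_m\sum_i(10a_i)^{d+\alpha}
\lesssim n^4R^d\sup_ia_i^\alpha.
\]
Since $h_2+\delta-d=\beta\eta+(1+\beta)\delta$, one of these balls, say
$B(z,a)$, has $a^\alpha\ge m^\beta R^{3\delta}$. Its radius is heavy, and
$r\le R$, so the choice of $\delta$ gives
\[
X_t(B(z,a))>\tau_ma^{d+\alpha}\ge mR^{3\delta(d+\alpha)/\alpha}>(2r)^{h+\vep}.
\]
As $a\le r$, it follows that $B(z,r)\subset O_\vep\cap B(y,2R)$.

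\emph{Step 2: most points of $B(z,r)$ remain thin.} Let
$\tau:=m^{1-(d+\alpha)/\gamma}$ and $A:=B(z,r)\cap\{\Phi\le\tau\}$. By
\eqref{eq:gamma}, $1\le\tau\le\tau_m$. Note that
\begin{equation}\label{eq:Rd}
R^d=m^{d/\eta}\le m^{1-\beta}=r^\sigma.
\end{equation}
By \eqref{eq:typical}, \eqref{eq:Rd} and \eqref{eq:gamma},
\[
\Le(B(z,r)\setminus A)\le n^4m^{(d+\alpha)/\gamma-\beta}\le\tfrac12\Le(B(z,r)).
\]
Let $x\in A$. We estimate $X_t(B(x,\ell))$ in four ranges, using $|x-y|<2R$ and
\eqref{eq:aty}:
\[
X_t(B(x,\ell))\le
\begin{cases}
\tau\ell^{d+\alpha}\le\ell^\gamma&\text{if }\ell\le m^{1/\gamma},\\
X_t(B(y,3R))\le m\le\ell^\gamma&\text{if }m^{1/\gamma}\le\ell\le R,\\
X_t(B(y,3\ell))\le\ell^\gamma&\text{if }R\le\ell\le\sqrt R,\\
W(y)(\ell+2R)^\gamma&\text{if }\ell\ge\sqrt R.
\end{cases}
\]
Thus $W(x)\le\max\{1,(1+2\sqrt R)^\gamma W(y)\}<M$.

\emph{Step 3: conclusion.} Let $\lambda$ be the normalised restriction of $\Le$
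to $A$. By Steps 1 and 2, $\lambda\in\M$ and $\lambda(O_\vep\cap B(y,2R))=1$.
By \eqref{eq:Rd},
\[
R^d\lambda(B(x,\ell))\le2r^\sigma\min\{1,(\ell/r)^d\}\le2\ell^\sigma
\]
for all $x$ and $\ell$. This proves \eqref{eq:local}.

Let $\nu_*$ be the measure given by Lemma~\ref{lem:limsup}. It is concentrated
on $\{H\le h\}$ and also on the closed set $\{W\le M\}$, where $H\ge\gamma>h_1$.
By Lemma~\ref{lem:upper}, $\{h_1<H<h\}$ is a countable union of sets of
dimension less than $\sigma$, so it is a $\nu_*$-null set. Therefore,
$\nu_*(E(h))=1$ and $\dimh E(h)\ge\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

In this section, $d\ge\alpha/\beta$. In view of Theorem~\ref{thm:thin}, only the
exponents $h\le h_1$ remain. As in \cite{MW15,BM}, these are produced by
unusually large families born just before time $t$. For $n\ge1$ and $m>0$, let
$\Sigma(n,m)$ be the sum of the masses $X_t(Q)$ over those $Q\in\D_n$ for which
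$X_t(Q)\ge m$. We will use the function $G(z):=e^{-z}-1+z$. It satisfies
$0\le G(z)\le z^{1+\beta}$ for $z\ge0$ and $G(z)\ge z/e$ for $z\ge1$.

\begin{lemma}\label{lem:heavy}
Almost surely, there is $K<\infty$ such that
\[
\Sigma(n,m)\le Kn^42^{-n\alpha}m^{-\beta}
\quad\text{for all }n\ge1\text{ and }0<m\le1.
\]
\end{lemma}

\begin{proof}
Let $Q\in\D_n$, $r:=2^{-n}$ and $\phi:=m^{-1}\chi_Q$. Write $a:=\mu(V_t\phi)$
and $b:=\mu(S_t\phi)$, so that $a\le b\lesssim r^d/m$. By \eqref{eq:laplace} and
\eqref{eq:mild},
\[
\Eb\bigl(G(X_t(\phi))\bigr)=G(a)+b-a
\le b^{1+\beta}+b\int_0^t\|S_s\phi\|_\infty^\beta\,ds.
\]
Since $d\beta\ge\alpha$, \eqref{eq:kernel} gives
$\|S_s\phi\|_\infty^\beta\lesssim m^{-\beta}\min\{1,r^\alpha/s\}$. Hence the
right hand side is $O(bnr^\alpha m^{-\beta})$. Multiplying by $m$ and summing
over $Q$, we obtain
\[
\Eb(\Sigma(n,m))\lesssim n2^{-n\alpha}m^{-\beta}.
\]
Markov's inequality and the Borel--Cantelli lemma yield the claim for the $O(n)$
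values $m=2^{-j}$ with $0\le j\le nh_1+1$. By monotonicity, it extends to
$2^{-nh_1}\le m\le1$. For smaller $m$, it follows from
$\Sigma(n,m)\le X_t(\R^d)$.
\end{proof}

Let $\mathcal T_n(h):=\{Q\in\D_n\mid X_t(Q)\ge2^{-nh}\}$. The next lemma shows
that these cubes are well distributed with respect to $X_t$.

\begin{lemma}\label{lem:supply}
Let $h_0<h<h_1$, $\sigma:=(1+\beta)h-\alpha$ and $0<\theta<\sigma/h_1$. Then
\[
X_t\Bigl(\bigl\{y\in\R^d\mid
\dist\bigl(y,{\textstyle\bigcup}\mathcal T_n(h)\bigr)>2^{-n\theta}\bigr\}\Bigr)
\to0
\]
in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $r:=2^{-n}$ and $s:=r^\alpha$. For $y\in Q\in\D_n$, let
$T(z):=N_s(y,\{\zeta(Q)\ge z\})$. We first show that
\begin{equation}\label{eq:tail}
T(r^h)\gtrsim r^{-\sigma}
\end{equation}
uniformly in $y$ and $n$. For $a>0$, Lemma~\ref{lem:cluster} and \eqref{eq:mild}
give
\[
J(a):=\int G(a\zeta(Q))\,N_s(y,d\zeta)
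=\int_0^sS_{s-v}\bigl((V_v(a\chi_Q))^{1+\beta}\bigr)(y)\,dv.
\]
Thus $J(a)\le sa^{1+\beta}$, which implies $T(z)\le esz^{-1-\beta}$ for all
$z>0$. If $sa^\beta\le1$, then $J(a)\gtrsim sa^{1+\beta}$ by
Lemma~\ref{lem:compare}(b), Jensen's inequality and the bound
$S_s\chi_Q(y)\gtrsim1$. On the other hand, splitting the following integral at
$z=\delta/a$ and $z=1/(\delta a)$, where $0<\delta<1$, we get
\[
J(a)=\int_0^\infty a(1-e^{-az})T(z)\,dz
\le Csa^{1+\beta}(\delta^{1-\beta}+\delta^\beta)+\delta^{-1}T(\delta/a).
\]
Fixing a small $\delta$ and taking $a=\delta r^{-h}$ proves \eqref{eq:tail}.

Choose $\theta<\theta_1<\theta_2$ and $p$ such that $\theta_2h_1<p<\sigma$. Note
that $\theta_2<1$, as $\sigma<h_1$. Let $k:=\lfloor\theta_1n\rfloor$. Call
$P\in\D_k$ \emph{rich} if $X_{t-s}(P)\ge r^p$, and let $F$ be the union of the
remaining cubes in $\D_k$.

Decompose $X_{t-s}$ into clusters of age $s':=r^{\alpha\theta_2}$, as in
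Lemma~\ref{lem:cluster}. Their expected number is $O(r^{-\theta_2h_1})$. The
expected total mass which the clusters place at distance at least $2^{-k}$ from
their own roots is $\mu(\R^d)\Pb(|\xi_{s'}|\ge2^{-k})=o(1)$. A ball of radius
$2^{-k}$ meets at most $3^d$ cubes in $\D_k$. Therefore,
\[
\Eb(X_{t-s}(F))\le O(r^{p-\theta_2h_1})+o(1)=o(1).
\]
Let $D$ be the set of points at distance more than $2^{-k}$ from all the rich
cubes. Then
\[
\Eb(X_t(D))=\Eb(X_{t-s}(S_s\chi_D))
\le\Eb(X_{t-s}(F))+\mu(\R^d)\Pb(|\xi_s|\ge2^{-k})=o(1).
\]
Finally, condition on $X_{t-s}$. By Lemma~\ref{lem:cluster} and \eqref{eq:tail},
a given rich cube contains no member of $\mathcal T_n(h)$ with probability at
most $\exp(-cr^{p-\sigma})$. There are at most $X_{t-s}(\R^d)r^{-p}$ rich cubes.
So, with probability tending to $1$, each of them contains a member of
$\mathcal T_n(h)$. On this event, the set in the statement is contained in $D$
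for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Fix a realisation with $X_t\ne0$ for which the conclusion of
Lemma~\ref{lem:heavy} holds and for which, for all admissible rational $h$ and
$\theta$, the convergence in Lemma~\ref{lem:supply} holds along a subsequence.

If $H(x)<h'$, then $B(x,2^{-n})$ meets a member of $\mathcal T_n(h')$ for
infinitely many $n$. By Lemma~\ref{lem:heavy},
$\#\mathcal T_n(h')\le Kn^42^{n((1+\beta)h'-\alpha)}$. It follows that
$H\ge h_0$ everywhere and
\begin{equation}\label{eq:thickupper}
\dimh\{H\le h\}\le(1+\beta)h-\alpha\quad\text{for all }h\ge h_0.
\end{equation}

For the lower bound, let $h_0\le h\le h_1$ and $\sigma:=(1+\beta)h-\alpha$. Let
$A_N$ be the set of points which, for every $j\ge N$, lie in a cube of $\D_j$
with mass less than $j^{7/\beta}2^{-jh_1}$. By Lemma~\ref{lem:heavy},
$X_t(\R^d\setminus A_N)\to0$ as $N\to\infty$. Let $\M$ be the family of compactly
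supported probability measures which are bounded by a multiple of
$X_t|_{A_N}$ for some $N$. This family is non-empty and convex, and its members
are $q$-Frostman for all $q<h_1$.

Let $\nu\in\M$ and $\vep>0$. Choose a rational
$h'\in\mathopen]h_0,h_1\mathclose[$ and $0<\delta<h'$ such that
\[
h'<h+\vep\quad\text{and}\quad\sigma'-2\delta>\max\{0,\sigma-\vep\},
\]
where $\sigma':=(1+\beta)h'-\alpha<h_1$. Then choose a rational
$0<\theta<\sigma'/h_1$ and $q<h_1$ with $\theta q>\sigma'-\beta\delta$. In
particular, $q>\sigma-\vep$. Write $r:=2^{-n}$ and $R_n:=r^\theta$, where $n$
runs through the subsequence associated with $h'$ and $\theta$.

Let $Z_n$ be the union of all cubes $Q\in\D_j$, $j>n$, with
$X_t(Q)\ge r^{h'-\delta}2^{-(j-n)\sigma'}$. Since $\beta\sigma'<\alpha$ and
$\alpha-\beta h'=h'-\sigma'$, Lemma~\ref{lem:heavy} gives
\[
X_t(Z_n)\le Kr^{\alpha-\beta h'+\beta\delta}
\sum_{j>n}j^42^{-(j-n)(\alpha-\beta\sigma')}
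\lesssim n^4r^{h'-\sigma'+\beta\delta}.
\]
Call $Q\in\mathcal T_n(h')$ \emph{good} if $X_t(Q\setminus Z_n)\ge r^{h'}/2$. The
number of the other cubes in $\mathcal T_n(h')$ is
$O(n^4r^{-\sigma'+\beta\delta})$. Hence their closed $R_n$-neighbourhoods have
total $\nu$-measure $O(n^4r^{-\sigma'+\beta\delta+\theta q})=o(1)$. Let $Y_n$ be
the set of points within distance $R_n$ of a good cube. As $\nu$ is bounded by a
multiple of $X_t$, the choice of the subsequence gives $\nu(Y_n)\to1$.

Let $y\in Y_n$, and let $Q$ be a good cube within distance $R_n$ of $y$. For
large $n$, we have $Q\subset O_\vep$, because $h'<h+\vep$. Choose $N$ so that
$X_t(A_N\cap Q\setminus Z_n)\ge r^{h'}/3$, and let $\lambda\in\M$ be the
normalised restriction of $X_t$ to this set. By the definition of $Z_n$,
$\lambda(B(x,\ell))\lesssim r^{-\delta}(\ell/r)^{\sigma'}$ for $\ell<r$. Since
$R_n^q\le r^{\sigma'-\delta}$, we obtain, both for $\ell<r$ and for
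$r\le\ell\le R_n$, that
\[
R_n^q\,\lambda(B(x,\ell))\lesssim\ell^{\sigma'-2\delta}\le\ell^{\sigma-\vep}.
\]

Lemma~\ref{lem:limsup} now provides a probability measure $\nu_*$ on
$\{H\le h\}$ which vanishes on sets of dimension less than $\sigma$. The set
$\{H<h\}$ is empty if $h=h_0$. Otherwise, by \eqref{eq:thickupper}, it is a
countable union of sets of dimension less than $\sigma$. Thus $\nu_*(E(h))=1$, so
$E(h)$ is non-empty and $\dimh E(h)\ge\sigma$. Together with
\eqref{eq:thickupper} and Theorem~\ref{thm:thin}, this completes the proof.
\end{proof}

\end{document}
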